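\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wN}{\widetilde{N}}

\begin{document}

\title{Ideal solid tori from circumradii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\'eritaud proved that convex ideal hyperbolic solid tori with a given cone angle at the core are parametrized by their dihedral angles, which obey only linear constraints. We give a short, self-contained proof. The logarithmic radii of the face circles minimize a convex function, and we show that this function is proper by slicing along level curves.
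\end{abstract}

\maketitle

\section{Introduction}

A recurring question in hyperbolic geometry is whether a convex object can be recovered from the way its boundary is bent. For convex cores of $3$--manifolds this is Thurston's problem on bending laminations; see \cite{bonahon-otal}. For polyhedra the bending is recorded by dihedral angles, and there are classical answers in the compact non-obtuse case \cite{andreev}, the ideal case \cite{rivin-96} and the hyperideal case \cite{bao-bonahon}. In the ideal case, Rivin showed that the exterior dihedral angles determine the polyhedron, and that the only constraints on them are the following:
\begin{enumerate}[(I)]
\item the edges at any vertex have total angle $2\pi$;
\item the edges met by any other simple circuit of the dual graph have total angle greater than $2\pi$.
\end{enumerate}

One can replace the ball by another compact $3$--manifold $M$, and impose (II) only on circuits that bound disks in $M$. Schlenker \cite{schlenker} dealt with manifolds whose boundary is incompressible. The solid torus was settled by Gu\'eritaud \cite{gueritaud}, who also allowed any cone angle $K\geq 0$ along the core; a one-vertex case appears in \cite{dehn}. Our purpose is to give a simpler proof of his theorem.

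The proof in \cite{gueritaud}, the only one we know of, cuts $M$ into ideal tetrahedra spinning around the core and maximizes their volume, following \cite{rivin-94}. It uses the Neumann--Zagier relations \cite{neumann-zagier}, the concavity of the volume, and its behaviour at degenerate tetrahedra. Above all, it needs positive angles for the tetrahedra before the maximization can start. This is already the hard step for the ball \cite{rivin-03,gueritaud-04}. For the solid torus it is done by choosing an extremal real solution, building a train track from its nonpositive angles, and putting curves in normal position with respect to that track. None of these ingredients is needed below.

We keep the tetrahedra but change the unknowns. Seen from the common vertex of the tetrahedra, the faces of $M$ are Euclidean triangles; let $\rho$ be the logarithm of the circumradius. This is a multivalued function on the faces, single-valued along the meridian, and its increments range over a vector space. The solid torus we seek is the critical point of a strictly convex function on that space, so the issue is whether this function is proper. Its growth rate in the direction $\rho$ is an integral over the level sets of $\rho$. A count of cells shows that the integrand is positive as soon as the level curves obey Rivin's conditions. Loops that bound no disk, the main obstacle in \cite{gueritaud}, do no harm here: if $\rho$ is not single-valued then its essential level curves are meridians, and if it is single-valued then they only need to have positive total angle.

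The convex function is the circle pattern functional of Bobenko and Springborn \cite{bobenko-springborn}, a descendant of that of Colin de Verdi\`ere \cite{cdv}, adapted to multivalued radii. In \cite{bobenko-springborn} properness is deduced from positive angles, which are supplied by a network flow theorem. Multivalued radii also appear in Lam's study of circle patterns on affine tori \cite{lam-21,lam-24}. There, following \cite{rivin-94}, the scaling part of the holonomy is prescribed, whereas we must prescribe the rotation $K$. Our count of cells is the discrete Stokes formula of \cite{gueritaud} with one extra term, and the slicing is the usual coarea formula on a graph.

Section \ref{statement} states the theorem. Section \ref{linear} reduces it to one inequality, Proposition \ref{key}. On the way we verify in detail that the conditions are necessary and that every realization decomposes into spun tetrahedra. Section \ref{stokes} contains the count of cells, and Section \ref{minimum} proves the inequality.

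\section{The main result}\label{statement}

Let $M$ be a solid torus and $T$ its oriented boundary. Let $F,E,V$ be the sets of faces, edges and vertices of a triangulation of $T$; loops and multiple edges are allowed. Fix $K\geq 0$, and consider a map $\alpha:E\to[0,\pi)$.

An \emph{ideal realization} with angles $\alpha$ is a complete, finite-volume hyperbolic cone metric on $M\smallsetminus V$ with the following properties. The edges and faces are totally geodesic, the exterior dihedral angle at each edge $e$ is $\alpha(e)$, the core of $M$ is a closed geodesic of cone angle $K$, and there is no other singularity. When $K=0$ the core is removed and becomes a rank-two cusp. The \emph{moduli space} is the set of realizations, for all $\alpha$, up to isometries preserving each oriented edge. It has the usual topology, given by convergence of developing maps on compact sets away from the core.

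If $\gamma$ is a curve or a union of curves in $T\smallsetminus V$, transverse to the edges, its \emph{weight} $W(\gamma)$ is the sum of $\alpha(e)$ over all its crossings with edges $e$. A \emph{transverse path} is a simple closed curve of this kind that meets each triangle in arcs joining distinct sides. Consider these conditions on all transverse paths $\gamma$:
\begin{equation}\label{alpha}
\left\{\begin{array}{lll}
\text{(i)} & W(\gamma)>0; & \\
\text{(ii)} & W(\gamma)=2\pi & \text{if $\gamma$ is a vertex loop;}\\
\text{(iii)} & W(\gamma)>2\pi & \text{if $\gamma$ bounds a disk in $T$ and is not a vertex loop;}\\
\text{(iv)} & W(\gamma)>K & \text{if $\gamma$ is a meridian.}
\end{array}\right.
\end{equation}
Here a vertex loop encircles a single vertex, and a meridian is an essential simple curve of $T$ that bounds a disk in $M$.

\begin{theorem}[Gu\'eritaud \cite{gueritaud}]\label{main}
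An ideal realization $M_\alpha$ with angles $\alpha$ exists if and only if \eqref{alpha} holds, and it is then unique. The map $\alpha\mapsto M_\alpha$ is a homeomorphism from the set defined by \eqref{alpha} onto the moduli space.
\end{theorem}

\section{The linear problem}\label{linear}

Let $\wT$ be the boundary of the universal cover of $M$. It is a triangulated cylinder, and we write $g$ for a generator of its deck group. Functions on the cells of $T$ are lifted to $\wT$ without comment. Fix a shortest noncontractible closed edge path $\beta$ in $\wT$. It is simple; orient it, and let $\beta^+$ and $\beta^-$ be its push-offs to the left and to the right.

Let $\vec E$ be the set of oriented edges of $T$. An oriented edge $e$ has a reverse $\bar e$, a triangle $l(e)$ on its left and a triangle $r(e)$ on its right. We attach to $e\in\vec E$ a real unknown $\theta(e)$, regarded as the angle of $l(e)$ opposite $e$. For a path or set $c$ of oriented edges, $\theta(c)$ is the sum of $\theta$ over $c$. The boundary $\partial\tau$ of a triangle is oriented with $\tau$ on its left. The linear system $\Sigma$ of \cite{gueritaud} can be written as follows:
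\begin{equation}\label{sigma}
\left\{\begin{array}{lrcll}
\text{(a)} & \theta(e)+\theta(\bar e)&=&\pi-\alpha(e) & \text{for } e\in\vec E;\\
\text{(b)} & \theta(\partial\tau)&=&\pi & \text{for } \tau\in F;\\
\text{(c)} & 2\theta(\beta)-W(\beta^+)&=&K. &
\end{array}\right.
\end{equation}

\begin{observation}\label{turning}
Assume (a) and (b). Each time a transverse path $\gamma$ crosses a triangle it cuts off a corner, whose angle is $\pi$ minus the angles opposite the two sides crossed. Summing and using (a), we see that \emph{$W(\gamma)$ is the sum of the angles cut off by $\gamma$.} In particular, (\ref{alpha}--ii) says that the total angle at each vertex is $2\pi$.

Similarly, let $e,e'$ be consecutive edges of $\beta$, and $e_1,\dots,e_k$ the edges leaving their common vertex on the left of $\beta$. The $k+1$ angles on that side add up to $\pi-\theta(e)-\theta(e')+\sum_i\alpha(e_i)$. So (c) says that \emph{$\beta$ turns left by a total angle $K$.} Under (\ref{alpha}--ii) the reversed path $\bar\beta$ turns by the opposite amount, so (c) is equivalent to
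\begin{equation}\label{reverse}
2\theta(\bar\beta)-W(\beta^-)=-K.
\end{equation}
\end{observation}

\subsection{The solutions of $\Sigma$}

Let $C$ be the space of functions $x:\vec E\to\R$ with $x(\bar e)=-x(e)$, with scalar product $\langle x,x'\rangle=\sum_{e\in E}x(e)x'(e)$. An edge path $c$ in $T$ or $\wT$ defines an element of $C$ by $\langle c,x\rangle=x(c)$. Let $Z\subset C$ be the span of $\beta$ and the $\partial\tau$.

\begin{lemma}\label{solutions}
If $\alpha\in\R^E$ satisfies \emph{(\ref{alpha}--ii)}, the real solutions of $\Sigma$ form a nonempty affine space $\theta^0+Z^\perp$. One can choose $\theta^0$ to be an affine function of $\alpha$.
\end{lemma}

\begin{proof}
Equation (a) says that $\theta=\frac12(\pi-\alpha)+\omega$ with $\omega\in C$. Then (b) and (c) prescribe the products of $\omega$ with the $\partial\tau$ and $\beta$, as affine functions of $\alpha$. Since $\beta$ is nonzero in $H_1(T,\R)$, the only relation among these vectors is $\sum_\tau\partial\tau=0$. The values prescribed by (b) respect it, because their sum is
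\[
\pi|F|-\sum_{e\in E}(\pi-\alpha(e))=\pi(|F|-|E|+|V|)=0. \qedhere
\]
\end{proof}

A \emph{potential} is a real function $\rho$ on the triangles of $\wT$ such that $\rho\circ g-\rho$ is a constant $L$, its \emph{period}. It defines an element $d\rho(e)=\rho(l(e))-\rho(r(e))$ of $C$. Potentials of period $0$ yield the span of the $\partial\tau$. The potential that jumps by $1$ across every translate of $\beta$ yields $\beta$, and has period $\pm1$. Hence
\[
Z=\{d\rho \mid \rho \text{ is a potential}\}.
\]

\subsection{Geometric solutions}

\begin{definition}
A solution $\theta$ of $\Sigma$ is \emph{geometric} if it is positive and the function
\[
x_\theta(e)=\log\frac{\sin\theta(\bar e)}{\sin\theta(e)}
\]
belongs to $Z$.
\end{definition}

By the law of sines, $x_\theta=d\rho$ says exactly that the Euclidean triangles with angles $\theta$ and circumradii $\exp\rho$ have matching side lengths.

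The link with hyperbolic geometry is the spun triangulation of \cite{gueritaud}. Let $P$ be the Euclidean cone of angle $K$, or an infinite flat cylinder if $K=0$, and let $P^*$ be $P$ without its apex, if it has one. Let $\HH_P$ be $P\times(0,\infty)$ with the upper half-space metric $(ds^2+dy^2)/y^2$. Similarities of $P$ extend to isometries of $\HH_P$. For $K>0$ the vertical line over the apex, called the \emph{axis}, is a geodesic of cone angle $K$.

\begin{fact}\label{spun}
If (\ref{alpha}--ii) holds, each geometric solution $\theta$ defines a realization $M(\theta)$ with angles $\alpha$, depending continuously on $\theta$. Conversely, if $N$ is a realization with angles $\alpha$, then (\ref{alpha}--ii) holds and $N=M(\theta)$ for some geometric solution $\theta$.
\end{fact}

\begin{proof}
Given $\theta$, glue the Euclidean triangles just described. By Observation \ref{turning} this gives a flat metric on $\wT$, for which $g$ is a similarity. The quotient $T$ is conformally a flat torus, so we can write $\wT=\mathbb{C}/i\mathbb{Z}$ with $g$ a translation. The metric is $\exp(u)|dz|$, with $u$ harmonic and $u\circ g-u$ constant. The partial derivatives of $u$ are harmonic on $T$, hence constant, so $u=c\operatorname{Re}z+\text{const}$. Thus $\wT$ is a punctured cone of angle $|c|$, or a cylinder if $c=0$. Since $\beta$ turns by $K$, the Gauss--Bonnet formula gives $|c|=K$. So $\wT=P^*$, up to scale.

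Over each triangle, erect in $\HH_P$ the ideal tetrahedron with fourth vertex at $y=\infty$. Together with the axis, these tetrahedra fill a closed $g$--invariant region. As $T$ is compact, the height of its lower boundary is at most a constant times the distance to the apex, and is bounded if $K=0$. So the region contains a tube around the axis, or a set $\{y\geq y_0\}$ if $K=0$. Its quotient $M(\theta)$ by $g$ is therefore a realization, and it varies continuously with the shapes of the triangles. Opposite edges of an ideal tetrahedron have equal angles, so the interior dihedral angle at $e$ is $\theta(e)+\theta(\bar e)=\pi-\alpha(e)$.

Conversely, let $N$ be a realization, and $B$ a thin closed tube around its core, or a small cusp neighbourhood if $K=0$. Identify $B$ with the corresponding subset of a quotient $Q=\HH_P/\langle g\rangle$. For $K>0$ either end of the axis can be placed at the apex; we choose the end lying to the left of $\beta$.

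We first extend this identification to $N$. Since $N$ is complete with convex boundary, each $p\notin B$ is joined to $B$ by a shortest geodesic segment, normal to $\partial B$. This segment is unique. Indeed, $\partial B$ has connected preimage in the universal cover of the complement of the core. That preimage develops into a single equidistant cylinder or horosphere of $\HH^3$, which has only one outward normal through the developed image of a given lift of $p$. Send $p$ to the endpoint of the normal segment in $Q$ with the same foot and length. This map is continuous and injective, it commutes with the developing maps, and it preserves the distance to $B$. So it identifies $N$ with a closed, locally convex subset of $Q$. Let $\wN\subset\HH_P$ be the preimage.

The set $\wN$ contains the vertical ray above each of its points. For $K=0$ this is because the normals are vertical. For $K>0$, the intersection of $\wN$ with a half-plane bounded by the axis is closed, connected and locally convex, hence convex, and it contains the axis. Each such ray eventually lies in the interior of $\wN$, so by local convexity it can meet $\partial\wN$ only at its origin. Vertical projection is therefore injective on $\partial\wN$.

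It follows that no face is vertical, and that the column above an open face embeds in $N$. This column has finite volume, so the face has no arc at infinity: it is an ideal triangle, and projects to a Euclidean one. These Euclidean triangles close up without overlap around each vertex, so projection gives an equivariant open embedding $\wT\to P$. It misses the apex, which $g$ fixes, and it is onto $P^*$ because $T$ is compact. The angles $\theta$ of this triangulation of $P^*$ satisfy (a) and (b), hence also (\ref{alpha}--ii) and (c) by Observation \ref{turning}. The logarithmic circumradii form a potential, so $\theta$ is geometric, and $N=M(\theta)$.
\end{proof}

\begin{corollary}\label{necessary}
The angles of any realization satisfy \eqref{alpha}.
\end{corollary}

\begin{proof}
We have (ii), and (i) holds because $W(\gamma)$ is the sum of the positive angles cut off by $\gamma$. A contractible transverse path, or a meridian, lifts to a simple closed curve in $P^*$, whose total turning is $\pm2\pi$, or $\pm K$. Make it cross the edges at right angles. Its turning is then the sum of the same angles, with signs recording whether the corner lies to the left or to the right. Both signs occur unless $\gamma$ is a vertex loop. This gives (iii) and (iv).
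\end{proof}

\subsection{Energy minimization}

From now on we assume \eqref{alpha}. Call an edge \emph{flat} if $\alpha(e)=0$, and \emph{bent} otherwise.

\begin{observation}\label{flat}
\emph{A solution of $\Sigma$ is determined by its values on the bent oriented edges, and it is positive if these are.} Indeed, if $e$ is flat and $\partial r(e)$ consists of $\bar e,e',e''$, then (a) and (b) give $\theta(e)=\theta(e')+\theta(e'')$. Repeat this substitution as long as flat edges appear. The process stops, since otherwise the dual graph would contain a cycle crossing only flat edges, against (\ref{alpha}--i). It expresses $\theta(e)$ as a nonempty sum of values on bent edges.
\end{observation}

For a bent edge $e$, let $\varphi_e:\R\to(0,\pi-\alpha(e))$ be the inverse of the decreasing bijection
\[
t\longmapsto\log\frac{\sin(t+\alpha(e))}{\sin t}=\log\bigl(\cos\alpha(e)+\sin\alpha(e)\cot t\bigr).
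\]
Thus a positive solution satisfies $\theta(e)=\varphi_e(x_\theta(e))$. We have $\varphi_e(s)+\varphi_e(-s)=\pi-\alpha(e)$, and $\varphi_e(s)$ decays exponentially as $s\to+\infty$.

Fix a real solution $\theta^0$ of $\Sigma$, with no condition on its signs. On the space $Z_0$ of those $x\in Z$ that vanish on flat edges, define the \emph{energy}
\[
S(x)=\sum_{e\in E\text{ bent}}\ \int_0^{x(e)}\bigl(\theta^0(e)-\varphi_e(s)\bigr)\,ds .
\]
By (a), each term is independent of the orientation given to $e$. Since the $\varphi_e$ are strictly decreasing, $S$ is strictly convex.

\begin{lemma}\label{critical}
The map $\theta\mapsto x_\theta$ is a bijection from the geometric solutions to the critical points of $S$.
\end{lemma}

\begin{proof}
The orthogonal complement of $Z_0$ in $C$ is spanned by $Z^\perp$ and the functions supported on flat edges. So $x\in Z_0$ is critical if and only if $\theta^0(e)-\varphi_e(x(e))$ agrees on bent edges with an element of $Z^\perp$. By Lemma \ref{solutions}, this means that some solution $\theta$ of $\Sigma$ has $\theta(e)=\varphi_e(x(e))$ for all bent $e\in\vec E$. Such a $\theta$ is unique and positive by Observation \ref{flat}. For a positive solution, $x_\theta$ vanishes on flat edges by (a), so the condition on bent edges is equivalent to $x_\theta=x$.
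\end{proof}

The following inequality is proved in Section \ref{minimum}.

\begin{proposition}\label{key}
For every nonzero $x\in Z$,
\[
H(x):=\sum_{e\in\vec E}\theta^0(e)\max(x(e),0)>0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Corollary \ref{necessary}. Assume \eqref{alpha}. Orienting each edge so that $x(e)\geq0$, we get
\[
S(x)\geq H(x)-\sum_{e\in E\text{ bent}}\int_0^\infty\varphi_e(s)\,ds .
\]
As $H$ is continuous and positively homogeneous, Proposition \ref{key} shows that $S(x)\to+\infty$ when $x\to\infty$ in $Z_0$. Being strictly convex, $S$ has exactly one critical point. By Lemma \ref{critical} and Fact \ref{spun}, there is exactly one realization $M_\alpha$.

Dihedral angles are continuous on the moduli space, so it remains to see that the geometric solution depends continuously on $\alpha$. Write it as $\theta=\theta^0(\alpha)+\omega$ with $\omega\in Z^\perp$. Among positive solutions it is characterized by the vanishing of the orthogonal projection of $x_\theta$ to $Z^\perp$. For a variation $\dot\omega\in Z^\perp$,
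\[
\langle\dot x_\theta,\dot\omega\rangle=-\sum_{e\in E}\frac{\sin\alpha(e)}{\sin\theta(e)\sin\theta(\bar e)}\,\dot\omega(e)^2 .
\]
This is negative unless $\dot\omega$ vanishes on bent edges, in which case $\dot\omega=0$ by Observation \ref{flat}. The implicit function theorem therefore applies, with $\alpha$ ranging over the affine space (\ref{alpha}--ii), and gives the continuity.
\end{proof}

\section{The Stokes formula on the cylinder}\label{stokes}

Let $A$ be either a set of triangles of $T$, or a set of triangles of $\wT$ that differs in finitely many elements from one of the two sides of $\beta$. Let $\partial A$ be the set of oriented edges $e$ with $l(e)\in A$ and $r(e)\notin A$. Let $U_A$ be the surface that remains after removing an open regular neighbourhood of the union of the closed triangles not in $A$.

Call a cell \emph{inner} if all triangles containing it belong to $A$. Then $U_A$ deformation retracts to the union of the cells dual to inner cells. Its boundary crosses each inner edge once near each non-inner endpoint, and has no other crossing.

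\begin{lemma}\label{count}
Every real solution $\theta$ of $\Sigma$ satisfies
\[
2\theta(\partial A)=2\pi\chi(U_A)+W(\partial U_A)+\kappa,
\]
where $\kappa=0$ in the case of $T$, and $\kappa=\pm K$ in the case of $\wT$.
\end{lemma}

\begin{proof}
In $T$, the formula holds for $A=\emptyset$. In $\wT$, it holds for the two sides of $\beta$, by (c) and \eqref{reverse}. So it suffices to compare the changes of both sides when one triangle is added to $A$. Suppose that the edges $e_1,\dots,e_k$ and $n$ vertices become inner, and put $a=\sum_i\alpha(e_i)$. By (a) and (b), $\theta(\partial A)$ changes by $\pi-k\pi+a$. The Euler characteristic changes by $1-k+n$. By (\ref{alpha}--ii), the weight changes by $2a-2\pi n$. Both sides therefore change by $2\pi(1-k)+2a$.
\end{proof}

\section{Finding a minimum}\label{minimum}

\begin{observation}\label{tighten}
\emph{Let $\gamma$ be any simple closed curve in $T\smallsetminus V$ transverse to the edges. Then $W(\gamma)>0$ if $\gamma$ is essential in $T$, $W(\gamma)>K$ if it is a meridian, and $W(\gamma)>2\pi$ if it bounds a disk containing a closed triangle.}

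Indeed, as long as some arc of $\gamma$ enters and leaves a triangle through the same side, push an innermost such arc across that side. This isotopy of $T\smallsetminus V$ removes two crossings and does not increase the weight. In all three cases it ends at a transverse path, to which \eqref{alpha} applies. In the third case this path is not a vertex loop. For the disk contains a closed edge, and hence two vertices: an edge that is a contractible loop must enclose another vertex, by Euler's formula.
\end{observation}

\begin{proof}[Proof of Proposition \ref{key}]
Write $x=d\rho$ for a nonconstant potential $\rho$ of period $L$. If $L=0$, work in $T$ and put $I=(\min\rho,\max\rho)$. If $L\neq0$, work in $\wT$ and put $I=(0,|L|)$. In both cases the sets $A_t=\{\tau\mid\rho(\tau)>t\}$ are of the kind considered in Section \ref{stokes}. An oriented edge $e$ lies in $\partial A_t$ exactly when $\rho(r(e))\leq t<\rho(l(e))$. This is an interval of length $\max(x(e),0)$, and the lifts of an edge to $\wT$ give its translates by $L\mathbb{Z}$. Hence
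\[
H(x)=\int_I\theta^0(\partial A_t)\,dt .
\]
It suffices to show that $\theta^0(\partial A_t)>0$ whenever $t\in I$ is not a value of $\rho$.

At the barycentre of each cell, place the minimum of $\rho$ over the triangles containing that cell. Interpolate linearly on the barycentric subdivision to get a function $\hat\rho$. The set $\{\hat\rho<t\}$ is a regular neighbourhood of the union of the closed triangles not in $A_t$, so we may take $U=U_{A_t}$ to be $\{\hat\rho\geq t\}$. Its boundary is a nonempty finite union of disjoint simple closed curves. If $L\neq0$, then $\hat\rho\circ g=\hat\rho+L$ shows that $\partial U$ is disjoint from its translates. So these curves embed in $T$, and therefore so do any disks that they bound.

Call a contractible component of $\partial U$ an \emph{island} if $U$ lies locally on the side of its disk, and a \emph{hole} otherwise. Then
\[
\chi(U)=\#\{\text{islands}\}-\#\{\text{holes}\}.
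\]
Indeed, removing an innermost island or filling an innermost hole changes both sides equally, and at the end $U$ is a union of annuli (possibly empty) or all of $T$. Lemma \ref{count} now reads
\[
2\theta^0(\partial A_t)=\sum_{\text{islands}}\bigl(W(\gamma)+2\pi\bigr)+\sum_{\text{holes}}\bigl(W(\gamma)-2\pi\bigr)+\sum_{\text{essential}}W(\gamma)+\kappa .
\]
The disk of a hole contains a component of the complement of $U$, hence a closed triangle. By Observation \ref{tighten}, every term of the three sums is thus positive. If $L=0$ then $\kappa=0$, and we are done. If $L\neq0$ then $U$ contains exactly one end of $\wT$, so some component $\gamma$ of $\partial U$ is essential. It projects to a meridian, and $W(\gamma)+\kappa\geq W(\gamma)-K>0$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
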